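\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Gluing formula of torsion forms and gauge transformations]
{Gluing formula of real analytic torsion forms along an acyclic
hypersurface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's gluing formula for the Bismut--Lott torsion
forms of a fibration cut along a hypersurface whose fibers have no twisted
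cohomology, the geometric data being products near the cut. An explicit gauge
transformation identifies the de Rham superconnection of the fibration with the
sum of those of the two pieces. No adiabatic limit, Witten deformation or
analysis of small eigenvalues is needed.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Bismut and Lott \cite{BL} extended the analytic torsion of Ray and Singer
\cite{RS} to smooth fibrations, where it becomes an even differential form on
the base. Its behavior under cutting and pasting is the analytic counterpart of
the additivity axiom in Igusa's characterization of higher torsion \cite{Ig}.
For a single manifold, gluing formulas are due to L\"uck \cite{Lu}, Vishik
\cite{Vi}, Br\"uning and Ma \cite{BM} and Lesch \cite{Le}, among others.

For fibrations, Zhu proved a gluing formula in the presence of a fiberwise
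Morse function \cite{Zhu15} and, by an adiabatic limit, when the cutting
hypersurface is fiberwise acyclic \cite{Zhu16}. Puchol, Zhang and Zhu
\cite{PZZ} settled the general case by combining an adiabatic limit with a
Witten deformation (see also \cite{Zhu22}). Yan \cite{Yan} simplified their
proof, using only a Witten deformation, and So \cite{So} studied the problem by
analytic surgery. The purpose of this paper is to give a short proof of the
main theorem of \cite{Zhu16}.

Let $\pi:M\to S$ be a smooth fibration over a compact manifold of dimension
$n$, with closed fiber $Z$ of dimension $m$. Let a hypersurface $X$ cut $M$
into $M_1$ and $M_2$, and suppose that $M_1,M_2,X$ fiber over $S$ with fibers
$Z_1,Z_2,Y$, so that $Z=Z_1\cup_YZ_2$. Fix a horizontal bundle $T^HM$, a
vertical metric $g^{TZ}$, and a flat complex vector bundle $(F,\nabla^F)$ on $M$
with a Hermitian metric $h^F$, not necessarily flat. We \textbf{assume} product
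structures on a collar $X\times(-\varepsilon,\varepsilon)$. That is, if $\psi$
is the projection of the collar to $X$ and $x$ is the normal coordinate, with
$x\le0$ on $M_1$, then $\pi=\pi\circ\psi$ and
\begin{equation}\label{e.prod}
\begin{gathered}
T^HM=\psi^*T^HX,\qquad g^{TZ}=\psi^*g^{TY}+dx^2,\\
(F,\nabla^F,h^F)=\psi^*\big((F,\nabla^F,h^F)|_X\big).
\end{gathered}
\end{equation}

Let $\cT$, $\cT_{\rm abs}$, $\cT_{\rm rel}$ be the torsion forms of $M$, of
$M_1$ with absolute boundary conditions, and of $M_2$ with relative boundary
conditions. The fiberwise cohomology groups form an exact sequence of flat
bundles on $S$,
\begin{equation}\label{e.les}
\cH:\quad\cdots\to H^p(Z_2,Y,F)\to H^p(Z,F)\to H^p(Z_1,F)\to\cdots,
\end{equation}
in which the three displayed terms have degrees $3p$, $3p+1$, $3p+2$. Let
$T_f(A^{\cH},h^{\cH}_{L^2})$ be its torsion form for the $L^2$-metrics and
$f(\lambda)=\lambda e^{\lambda^2}$. Write $Q^S$ for the real even forms on $S$
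and $Q^{S,0}$ for the exact ones among them.

\begin{thm}[Zhu \cite{Zhu16}]\label{t.main}
Suppose that \eqref{e.prod} holds and that $H^\bullet(Y_b,F)=0$ for every
$b\in S$. Then, in $Q^S/Q^{S,0}$,
\begin{multline}\label{e.main}
\cT(T^HM,g^{TZ},h^F)-\cT_{\rm abs}(T^HM_1,g^{TZ_1},h^F)\\
-\cT_{\rm rel}(T^HM_2,g^{TZ_2},h^F)=T_f(A^{\cH},h^{\cH}_{L^2}).
\end{multline}
\end{thm}

The proof runs as follows. Rotating the two sides of the collar into each
other gives a segment of flat superconnections $A_\theta=A_0+\theta V$,
$0\le\theta\le\pi/4$, on a fixed bundle. It leads from the cut fibration to the
uncut one, and $V$ is bounded. The main observation is that, when $Y$ is
acyclic,
\[
A_\theta=(1+\theta L)A_0(1+\theta L)^{-1},
\]
where $L$ is bounded, has square zero, and exchanges two disjoint parts of the
collar. By Stokes' formula the left side of \eqref{e.main} is then a difference
of two boundary terms, at $t=0$ and at $t=\infty$. The first vanishes because
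$L$ is off-diagonal. The second compares two metrics on the cohomology, and is
the right side of \eqref{e.main}.

The proofs in \cite{Zhu16,PZZ,Yan} send a neck length or a Witten parameter to
infinity, and must control eigenvalues, heat kernels and harmonic forms
uniformly in that limit. Here the parameter stays in a compact interval and the
operators change by a bounded term, so these estimates are not needed. Nor do
we use the anomaly formula for analytic torsion forms. Besides standard
elliptic theory and the construction of the forms in \eqref{e.main}, we quote
only the finite-dimensional formula \eqref{e.anom}. Unlike \cite{PZZ,Yan}, we do
not treat the case $H^\bullet(Y,F)\ne0$.

Several ingredients are borrowed. The path $A_\theta$ is the family version of
Vishik's moving boundary conditions \cite{Vi}, in the gauge used by Lesch
\cite[\S5]{Le}; this is the work closest to ours. Related rotations were used
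for $\eta$-invariants in \cite{Bu,BrL}. Scaling an off-diagonal block of a
differential to prove additivity of torsion occurs in \cite[Appendix A]{BFK},
and gauge transformations with terms of positive form degree are applied to
Ray--Singer metrics in \cite{Mi}. Our transgression and large time arguments
are those of \cite{BL,BG}. The operator $L$ and its use in the gluing problem
appear to be new.

Section \ref{s.1} constructs $A_\theta$ and $L$. Section \ref{s.2} contains the
transgression formula and the small time limit, and Section \ref{s.3} the large
time limit. In Section \ref{s.4} we compute the torsion form of \eqref{e.les}
and conclude.

\section{Bismut--Lott torsion forms and two gauge transformations}\label{s.1}

We recall the definitions in Section \ref{ss.def}. Sections \ref{ss.rot} and
\ref{ss.con} contain the algebraic part of the proof, and Section \ref{ss.res}
collects the facts about resolvents that we need.

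\subsection{Superconnections and torsion forms}\label{ss.def}
Tensor products and commutators are graded. As in \cite[\S1]{BL}, the adjoint
$*$ on operator-valued forms is antilinear, reverses products and equals $-1$ on
real $1$-forms on the base. The adjoint of a superconnection $\nabla+a$ is
$\nabla^*+a^*$, and it is flat if $\nabla+a$ is flat. Let $\varphi$ multiply
$k$-forms on $S$ by $(2i\pi)^{-k/2}$. For a flat superconnection $A$ of total
degree $1$ on a $\mathbb Z$-graded Hermitian bundle with number operator $N$,
and for $t>0$, put
\begin{equation}\label{e.D}
\begin{gathered}
D_t(A)=\tfrac12\big((t^{N/2}At^{-N/2})^*-t^{N/2}At^{-N/2}\big),\\
f^\wedge(A,t)=\varphi\tr_s\big[\tfrac N2f'(D_t(A))\big].
\end{gathered}
\end{equation}

The exterior differential $d^M=d^Z+\nabla+i_T$ is such a superconnection on the
bundle $W=\Omega^\bullet(Z,F)$ with its $L^2$-metric. Here $\nabla$ is the Lie
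derivative along horizontal lifts and $T$ is the curvature of $T^HM$. Both $i_T$
and $\omega:=\nabla^*-\nabla$ are fiberwise differential operators of order
zero. With $r_p=\rk H^p(Z,F)$, $\chi=\sum(-1)^pr_p$ and
$\chi'=\sum(-1)^pp\,r_p$, the torsion form is
\begin{equation}\label{e.T}
\cT=-\int_0^\infty\Big[f^\wedge(d^M,t)-\frac{\chi'}2
-\Big(\frac{m\chi}4-\frac{\chi'}2\Big)f'\Big(\frac{i\sqrt t}2\Big)\Big]
\frac{dt}t .
\end{equation}
The forms $\cT_{\rm abs}$ and $\cT_{\rm rel}$ are given by the same formula,
with the corresponding boundary conditions and Betti numbers. The integrals
converge uniformly on $S$ to elements of $Q^S$ (\cite[Thm.~3.21,
Def.~3.22]{BL}, \cite[Thm.~2.17, Def.~2.18]{Zhu15}).

As in \cite{Zhu15}, we realize the boundary conditions by doubling. By
\eqref{e.prod}, all data extend smoothly to the doubles of $M_1$ and $M_2$, and
the heat operators of the doubles commute with the reflections. Forms that are
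symmetric under the reflection satisfy the absolute conditions, and
antisymmetric forms satisfy the relative conditions. The heat operators with
boundary conditions are therefore the restrictions to these subspaces. So let
$E\to S$ be the bundle with fiber
\begin{align*}
E={}&\{\text{smooth symmetric $F$-valued forms on the double of }Z_1\}\\
&\oplus\{\text{smooth antisymmetric $F$-valued forms on the double of }Z_2\}.
\end{align*}
By restriction we view its elements as forms on $Z\setminus Y$, and we use the
$L^2$-metric of $Z\setminus Y$. Let $A_0$ be the exterior differential acting on
$\Omega(S,E)$. Then $f^\wedge(A_0,t)$ is the sum of the forms $f^\wedge$ that
define $\cT_{\rm abs}$ and $\cT_{\rm rel}$. The cohomology of $(E,d^Z)$ is
\[
H:=H^\bullet(Z_1,F)\oplus H^\bullet(Z_2,Y,F),
\]
with the flat connection $\nabla^H[a]=[\nabla a]$.

For a graded flat bundle $(G,\nabla^G)$ of finite rank with a metric $h$, put
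$\omega(G,h)=(\nabla^G)^*-\nabla^G=h^{-1}\nabla^Gh$. For a path of metrics $h_s$
from $h$ to $h'$, the class
\begin{equation}\label{e.ftilde}
\widetilde f(\nabla^G,h,h')=\int\varphi\tr_s\Big[\frac12h_s^{-1}
\frac{\partial h_s}{\partial s}f'\Big(\frac{\omega(G,h_s)}2\Big)\Big]ds
\in Q^S/Q^{S,0}
\end{equation}
depends only on the endpoints \cite[Def.~1.12]{BL}. If $(G,v)$ is an exact
complex of flat bundles and $A=v+\nabla^G$, its torsion form is
\begin{equation}\label{e.Tf}
T_f(A,h)=-\int_0^\infty\Big[f^\wedge(A,t)-\frac{\tr_s[N]}2
f'\Big(\frac{i\sqrt t}2\Big)\Big]\frac{dt}t ,
\end{equation}
and by \cite[Thm.~2.24]{BL},
\begin{equation}\label{e.anom}
T_f(A,h')-T_f(A,h)=\widetilde f(\nabla^G,h,h')\quad\text{in }Q^S/Q^{S,0}.
\end{equation}

\subsection{The rotation of the collar}\label{ss.rot}
Let $\sigma$ be the reflection $x\mapsto-x$ of the collar. On forms on the
collar with $X$ removed, put $J=\sgn(x)\sigma^*$. Then $J^2=-1$ and $J^*=-J$.
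Choose an even real function
$\rho\in C_c^\infty(-\varepsilon/2,\varepsilon/2)$ equal to $1$ near $0$, and
regard it as a function of $x$ on $M$. The operator $J$ commutes with $d^M$,
$N$, $\rho$ and $d\rho\wedge$. For $\theta\in I:=[0,\pi/4]$, put
\begin{equation}\label{e.U}
U_\theta=\cos(\theta\rho)+\sin(\theta\rho)J,\qquad
V=d\rho\wedge J,\qquad A_\theta=A_0+\theta V.
\end{equation}
The operator $U_\theta=e^{\theta\rho J}$ is fiberwise unitary and preserves
degrees. The operator $V$ is supported away from $X$, so it acts on $E$. It has
form degree $0$ on $S$, since $dx$ vanishes on $T^HM$.

\begin{lemma}\label{l.rot}
On $M\setminus X$ we have $A_\theta=U_\theta^{-1}d^MU_\theta$. Moreover,
$U_{\pi/4}$ is an isometry of $E$ onto $W$. In particular,
$f^\wedge(A_{\pi/4},t)=f^\wedge(d^M,t)$.
\end{lemma}

\begin{proof}
The first assertion is the Leibniz rule. For the second we only need to check
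smoothness at $Y$. Near $Y$, an element $u$ of $E$ equals $u_+$ for $x<0$ and
$u_-$ for $x>0$, where $u_\pm$ are smooth across $Y$ and
$\sigma^*u_\pm=\pm u_\pm$. Then $Ju$ equals $u_-$ for $x<0$ and $u_+$ for $x>0$.
Hence $U_{\pi/4}u=(u_++u_-)/\sqrt2$ on both sides of $Y$. Every smooth form near
$Y$ has a unique expression of this kind.
\end{proof}

\subsection{The contraction of the collar}\label{ss.con}
The following lemma is the only place where $H^\bullet(Y,F)=0$ is used. Its
proof is the usual perturbation of a chain contraction.

\begin{lemma}\label{l.K}
There is an $\Omega(S)$-linear operator $K$ of total degree $-1$ on
$\Omega^\bullet(X,F)$ such that $[d^X,K]=1$. Its coefficients are smooth families
of pseudodifferential operators of order $\le0$ on $Y$.
\end{lemma}

\begin{proof}
The Hodge Laplacian $\Delta^Y$ is invertible, and $K_0=(d^Y)^*(\Delta^Y)^{-1}$
satisfies $[d^Y,K_0]=1$. Thus $[d^X,K_0]=1+\nu$, where $\nu=[\nabla+i_T,K_0]$ is
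$\Omega(S)$-linear, with pseudodifferential coefficients of order $\le-1$. It
has positive form degree on $S$, so it is nilpotent. It commutes with $d^X$,
since $(d^X)^2=0$. Take $K=K_0(1+\nu)^{-1}$.
\end{proof}

Extend $K$ and its form degree $0$ part $K_0$ to the collar, slice by slice, by
$K(u+dx\wedge v)=Ku-dx\wedge Kv$. Then $K$ commutes with $\sigma^*$ and with
functions of $x$, and anticommutes with $dx\wedge$. On the collar
$d^M=d^X+dx\wedge\partial_x$, so $[d^M,K]=1$ and $[d^Z,K_0]=1$ there. Put
\begin{equation}\label{e.L}
L=VK .
\end{equation}
This is an $\Omega(S)$-linear operator of total degree $0$ on $\Omega(S,E)$,
supported in $\supp d\rho$. It commutes with $U_\theta$.

\begin{prop}\label{p.gauge}
We have $L^2=0$ and $A_\theta=(1+\theta L)A_0(1+\theta L)^{-1}$.
\end{prop}

\begin{proof}
From $dx\wedge dx=0$ we get $VL=L^2=0$. Since $V$ anticommutes with $A_0$, we
have $LA_0-A_0L=V(KA_0+A_0K)=V$. Therefore
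$(A_0+\theta V)(1+\theta L)=(1+\theta L)A_0$.
\end{proof}

Put $d_\theta=d^Z+\theta V$ and $L_\infty=VK_0$. In form degree $0$, Proposition
\ref{p.gauge} and Lemma \ref{l.rot} give isomorphisms of complexes
\begin{equation}\label{e.iso}
1+\theta L_\infty:(E,d^Z)\to(E,d_\theta),\qquad
U_{\pi/4}:(E,d_{\pi/4})\to(W,d^Z).
\end{equation}
We also put
\[
L_t=t^{N/2}Lt^{-N/2},\qquad \ell_t=\tfrac12(L_t+L_t^*).
\]
The part of $L$ of form degree $j\le n$ lowers $N$ by $j$, so in $L_t$ it is
multiplied by $t^{-j/2}$. Hence, in operator norm,
\begin{equation}\label{e.ell}
\ell_t=O(t^{-n/2})\quad(t\to0),\qquad
\ell_t\to\tfrac12(L_\infty+L_\infty^*)\quad(t\to\infty).
\end{equation}

\subsection{Resolvents}\label{ss.res}
Write $D=D_t(A_\theta)$. Then $D=\sqrt tB_\theta+D^+$, where
\begin{equation}\label{e.split}
B_\theta=\tfrac12(d_\theta^*-d_\theta),\qquad
D^+=\tfrac12\omega+\tfrac1{2\sqrt t}\big((i_T)^*-i_T\big).
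\end{equation}
Let $\cE^k$, $k\in\mathbb Z$, be the Sobolev completions of $E$, taken on the
doubles. We trivialize the fibrations locally on $S$ by horizontal transport,
which respects the collar and $\sigma$. The operators $V$, $L$, $D^+$ and their
adjoints are bounded on every $\cE^k$ and depend smoothly on the parameters.
For $L$ this holds because $K$ has order $\le0$ on $Y$ and commutes with
$\partial_x$.

The operator $B_0$ is elliptic and skew-adjoint on a closed manifold, and
$B_\theta-B_0=\theta(V^*-V)/2$. So $B_\theta$ is skew-adjoint with domain $\cE^1$
and has discrete spectrum. By elliptic regularity for $B_0$ and duality,
$\lambda-\sqrt tB_\theta:\cE^{k+1}\to\cE^k$ is invertible for all $k$ if
$\Re\lambda\ne0$. Let $R_0$ be its inverse. Since $D^+$ has positive form
degree,
\begin{equation}\label{e.R}
R:=(\lambda-D)^{-1}=\sum_{j=0}^nR_0(D^+R_0)^j .
\end{equation}

Let $\|\cdot\|$ be the operator norm and $\|\cdot\|_q$ the Schatten norm on
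$\cE^0$. Fix $q=m+1$. Constants $C$ are independent of $b\in S$, $\theta$, $t$
and $\lambda$. By Weyl's law the inclusion $\cE^1\to\cE^0$ is of Schatten class
$q$, so $\|(1-B_\theta)^{-1}\|_q\le C$. For $|\Re\lambda|\ge1$ and
$\mu\in\mathbb R$,
\begin{equation}\label{e.elem}
1+|\mu|\le1+|\lambda|+|\lambda-i\mu|\le3|\lambda|\,|\lambda-i\mu| .
\end{equation}
The spectral theorem therefore gives, for $|\Re\lambda|\ge1$,
\begin{equation}\label{e.R0}
\|R_0\|\le1,\qquad\|R_0\|_q\le C|\lambda|\max(1,t^{-1/2}).
\end{equation}

Let $\Gamma$ be the oriented boundary of the strip $|\Re\lambda|\le1$. If $g$ is
a polynomial times $e^{\lambda^2}$ and $g_k(\lambda)=(2-\lambda)^kg(\lambda)$, the
holomorphic functional calculus gives
\begin{equation}\label{e.calc}
g(D)=\frac1{2i\pi}\int_\Gamma g(\lambda)R\,d\lambda=(2-D)^{-k}g_k(D).
\end{equation}
The integral is smooth in $(b,\theta,t)$ for the operator norm. Indeed
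$\partial R=R(\partial D)R$, and $R:\cE^0\to\cE^1$ has norm $O(|\lambda|)$ on
$\Gamma$, locally uniformly in the parameters. Writing
$g(D)=(2-D)^{-k}g_{2k}(D)(2-D)^{-k}$, we see that $g(D)$ is a smooth family of
operators $\cE^{-k}\to\cE^k$ for every $k$, that is, a smooth family of smoothing
operators. The same argument applies if we add to $D^+$ terms in $d\theta$ and
$dt$ whose coefficients are smooth families of bounded operators on every
$\cE^k$.

\section{The gluing formula by transgression}\label{s.2}

In Section \ref{ss.trans} we reduce the left side of \eqref{e.main} to a small
time and a large time contribution. In Section \ref{ss.small} we show that the
first of these is zero.

\subsection{The transgression formula}\label{ss.trans}
Put
\begin{equation}\label{e.beta}
\beta(t)=\int_I\varphi\tr_s\big[\ell_tf'(D_t(A_\theta))\big]\,d\theta
\in\Omega(S).
\end{equation}

\begin{prop}\label{p.trans}
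For $0<t_0<t_1$ we have, modulo exact forms on $S$,
\begin{equation}\label{e.trans}
\int_{t_0}^{t_1}\big[f^\wedge(A_{\pi/4},t)-f^\wedge(A_0,t)\big]\frac{dt}t
\equiv\beta(t_1)-\beta(t_0).
\end{equation}
\end{prop}

\begin{proof}
Over $S\times I\times(0,\infty)$, conjugate the flat superconnection
$A_0+d\theta\,\partial_\theta+dt\,\partial_t$ by $t^{N/2}(1+\theta L)$. By
Proposition \ref{p.gauge}, the result is
\begin{equation}\label{e.Ahat}
\widehat A=t^{N/2}A_\theta t^{-N/2}+d\theta\,(\partial_\theta-L_t)
+dt\Big(\partial_t-\frac N{2t}\Big).
\end{equation}
Hence
\[
\widehat D:=\tfrac12(\widehat A^*-\widehat A)
=D+d\theta\,\ell_t+dt\,\frac N{2t}.
\]
As $\widehat A$ and $\widehat A^*$ are flat, the superconnection
$\widehat C=\frac12(\widehat A^*+\widehat A)$ satisfies
$[\widehat C,\widehat D]=0$. By Section \ref{ss.res}, $f(\widehat D)$ is a smooth
family of smoothing operators, so
$d\tr_s[f(\widehat D)]=\tr_s\big[[\widehat C,f(\widehat D)]\big]=0$. By cyclicity
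of the supertrace,
\[
\tr_s[f(\widehat D)]=\tr_s[f(D)]+d\theta\,\tr_s[\ell_tf'(D)]
+\frac{dt}t\tr_s\Big[\frac N2f'(D)\Big]+dt\,d\theta\,\gamma
\]
for a smooth family $\gamma$ of forms on $S$. The $dt\,d\theta$ component of the
differential of this form vanishes, which means that
\[
\frac1t\,\partial_\theta\tr_s\Big[\frac N2f'(D)\Big]
=\partial_t\tr_s[\ell_tf'(D)]+d^S\gamma .
\]
Apply $\varphi$ and integrate over $I\times[t_0,t_1]$.
\end{proof}

By \eqref{e.iso}, the Betti numbers of $Z$ are the sums of those of $Z_1$ and
$(Z_2,Y)$. The counterterms in \eqref{e.T} therefore cancel, and by Lemma
\ref{l.rot},
\begin{equation}\label{e.diff}
\cT-\cT_{\rm abs}-\cT_{\rm rel}
=-\int_0^\infty\big[f^\wedge(A_{\pi/4},t)-f^\wedge(A_0,t)\big]\frac{dt}t .
\end{equation}
It remains to find the limits of $\beta(t)$ at $0$ and at $\infty$.

\subsection{The small time contribution}\label{ss.small}

\begin{thm}\label{t.small}
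As $t\to0$, $\beta(t)\to0$ uniformly on $S$.
\end{thm}

\begin{proof}
We use the standard commutator proof of off-diagonal decay. Choose a real
function $\eta\in C_c^\infty(0,\varepsilon)$ equal to $1$ on
$\supp\rho'\cap(0,\varepsilon)$, and regard it as a function of $x$ on $M$. Put
$Q=U_\theta^{-1}\eta U_\theta$ and $\ad=[Q,\cdot\,]$. The operator $Q$ is
self-adjoint and commutes with $N$. It is supported away from $X$, so it
preserves each $\cE^k$.

The operator $L$ exchanges the two halves of $\supp d\rho$, on which $\eta$
equals $0$ and $1$. Hence $[\eta,L]=L(1-2\eta)$ and $[\eta,[\eta,L]]=L$. Since
$L$ commutes with $U_\theta$, we get $\ad^2L=L$. Rescaling and taking adjoints,
\begin{equation}\label{e.ad1}
\ad^2\ell_t=\ell_t .
\end{equation}

By Lemma \ref{l.rot}, $[Q,A_\theta]=-e$, where
$e=U_\theta^{-1}(d\eta\wedge)U_\theta$ is bounded, raises $N$ by one and commutes
with $Q$. Thus $\ad D=\sqrt t\,c$ and $\ad c=0$, with $c=(e+e^*)/2$. It follows
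that $\ad R=\sqrt t\,RcR$, and by induction
\begin{equation}\label{e.ad2}
\ad^kR=k!\,t^{k/2}R(cR)^k .
\end{equation}
For even $k\ge q$, cyclicity, \eqref{e.ad1} and \eqref{e.ad2} give
\[
\tr_s[\ell_tf'(D)]=\tr_s\big[\ell_t\ad^kf'(D)\big]
=\frac{k!\,t^{k/2}}{2i\pi}\int_\Gamma f'(\lambda)
\tr_s\big[\ell_tR(cR)^k\big]\,d\lambda .
\]
Let $t\le1$ and expand each $R$ by \eqref{e.R}. A nonzero term contains at most
$n$ factors $D^+$, each of norm at most $Ct^{-1/2}$. It contains at least $q$
factors $R_0$. We estimate $q$ of them in $\|\cdot\|_q$ and the others in
$\|\cdot\|$. By H\"older's inequality, \eqref{e.ell} and \eqref{e.R0},
\[
\|\ell_tR(cR)^k\|_1\le C_k|\lambda|^q\,t^{-(q+2n)/2}.
\]
So $\beta(t)=O(t^{(k-q-2n)/2})$, and it suffices to take $k>q+2n$.
\end{proof}

\section{The large time contribution}\label{s.3}

We describe the kernel of $B_\theta$ in Section \ref{ss.ker}, and compute the
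limit of $\beta(t)$ at infinity in Section \ref{ss.large}.

\subsection{Harmonic forms along the path}\label{ss.ker}
Call a form \emph{admissible} if it vanishes for $|x|<\varepsilon/2$. On such
forms $V=L_\infty=0$ and $U_\theta=1$, and $\nabla$ preserves admissibility. Every
smooth section of $H$ has a smooth admissible representative. Indeed, let
$\kappa\in C_c^\infty(-\varepsilon,\varepsilon)$ be even and equal to $1$ for
$|x|\le\varepsilon/2$. If $a$ is a section of $E$ with $d^Za=0$, then
$a-d^Z(\kappa K_0a)$ is admissible, because $[d^Z,K_0]=1$.

Let $P=P_\theta$ be the orthogonal projection onto $\Ker B_\theta$. By Section
\ref{ss.res} we have the Hodge decomposition
$E=\Ker B_\theta\oplus d_\theta E\oplus d_\theta^*E$. Hence the first map in
\eqref{e.iso} induces an isomorphism
\begin{equation}\label{e.iota}
H\to\Ker B_\theta,\qquad[a]\mapsto P_\theta a\quad(a\text{ admissible}).
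\end{equation}
In particular $\Ker B_\theta$ has locally constant dimension on the compact
space $S\times I$. So $P$ is smooth, and the nonzero spectrum of $B_\theta$ is
uniformly bounded away from $0$. Let $h_\theta$ be the pull-back of the
$L^2$-metric by \eqref{e.iota}. Note that $h_0$ is the orthogonal sum of the
$L^2$-metrics on $H^\bullet(Z_1,F)$ and $H^\bullet(Z_2,Y,F)$.

\begin{lemma}\label{l.GM}
Under \eqref{e.iota},
\[
P\omega P=\omega(H,h_\theta),\qquad
P(L_\infty+L_\infty^*)P=h_\theta^{-1}\partial_\theta h_\theta .
\]
\end{lemma}

\begin{proof}
The restriction of \eqref{e.Ahat} to $t=1$ is a flat superconnection over
$S\times I$. Its parts of form degree $0$ and $1$ are $d_\theta$ and
$\widetilde\nabla=\nabla+d\theta\,(\partial_\theta-L_\infty)$. Thus
$[\widetilde\nabla,d_\theta]=0$. Let $a$ be an admissible $d^Z$-closed section of
$E$, independent of $\theta$. Since $a-Pa$ is $d_\theta$-exact,
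\[
P\widetilde\nabla Pa=P\widetilde\nabla a=P\nabla a .
\]
So \eqref{e.iota} identifies $P\widetilde\nabla P$ with the pull-back of
$\nabla^H$ to $S\times I$. The adjoint connection is $P\widetilde\nabla^*P$.
Subtracting the two, we obtain
\[
P\big(\omega+d\theta\,(L_\infty+L_\infty^*)\big)P
=\omega(H,h_\theta)+d\theta\,h_\theta^{-1}\partial_\theta h_\theta .\qedhere
\]
\end{proof}

\subsection{The limit as $t\to\infty$}\label{ss.large}

\begin{thm}\label{t.large}
As $t\to\infty$, $\beta(t)$ converges uniformly on $S$ to a representative of
$\widetilde f(\nabla^H,h_0,h_{\pi/4})$.
\end{thm}

\begin{proof}
Let $t\ge1$ and $|\Re\lambda|\ge1$. If $i\mu$ is a nonzero eigenvalue of
$B_\theta$, then \eqref{e.elem} and the spectral gap give
$|\lambda-i\sqrt t\mu|^{-1}\le C|\lambda|t^{-1/2}(1+|\mu|)^{-1}$. Together with
\eqref{e.split}, this shows that
\[
\|R_0-P/\lambda\|_q\le C|\lambda|t^{-1/2},\qquad
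\|D^+-\omega/2\|\le Ct^{-1/2}.
\]
Replacing the factors in \eqref{e.R} one at a time and using \eqref{e.R0}, we get
\[
\big\|R-P(\lambda-P\omega P/2)^{-1}P\big\|_q\le C|\lambda|t^{-1/2}.
\]
Now take $g=f'$ and $k=q$ in \eqref{e.calc}. The last estimate at $\lambda=2$
and H\"older's inequality show that $(2-D)^{-q}$ converges in trace norm. The
same estimate on $\Gamma$ shows that $g_q(D)$ converges in operator norm.
Therefore
\[
f'(D)\longrightarrow Pf'(P\omega P/2)P
\]
in trace norm, uniformly on $S\times I$. By \eqref{e.ell} and Lemma \ref{l.GM},
the integrand of \eqref{e.beta} tends uniformly to that of \eqref{e.ftilde} for
the path $h_\theta$.
\end{proof}

\section{Contribution of the exact sequence}\label{s.4}

We identify the right side of \eqref{e.main} with the class found in Theorem
\ref{t.large}, up to sign, and then finish the proof.

\begin{thm}\label{t.seq}
In $Q^S/Q^{S,0}$ we have
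$T_f(A^{\cH},h^{\cH}_{L^2})=-\widetilde f(\nabla^H,h_0,h_{\pi/4})$.
\end{thm}

\begin{proof}
The composition of the two maps \eqref{e.iso}, with $\theta=\pi/4$, induces an
isomorphism $\Phi:H\to H^\bullet(Z,F)$. It carries $h_{\pi/4}$ to the
$L^2$-metric, since $U_{\pi/4}$ is an isometry. It sends the class of an
admissible form to the class of the same form on $Z$. Consequently $\Phi$ is
flat, its restriction to $H^\bullet(Z_2,Y,F)$ is extension by zero, and its
composition with restriction to $Z_1$ is the projection onto
$H^\bullet(Z_1,F)$. So $\Phi$ identifies $\cH$ with the direct sum over $p$ of
the split sequences
\[
0\to H^p(Z_2,Y,F)\to H^p(Z_1,F)\oplus H^p(Z_2,Y,F)\to H^p(Z_1,F)\to0,
\]
where the middle term carries the metric $h_{\pi/4}$.

If we use $h_0$ instead, this complex is an orthogonal sum of complexes
$G\xrightarrow{\rm id}G$ with the same metric on both terms. For such a complex
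$D_t^2=(\omega(G,h)^2-t)/4$, and $\tr[\omega(G,h)^{2j}]=0$ for $j\ge1$ by
cyclicity. So the integrand in \eqref{e.Tf} vanishes. Now change $h_0$ to
$h_{\pi/4}$ and apply \eqref{e.anom}. The minus sign appears because
$H^p(Z,F)$ has degree $3p+1$ in $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $t_0\to0$ and $t_1\to\infty$ in \eqref{e.trans}. By \eqref{e.diff} and
Theorems \ref{t.small} and \ref{t.large}, the smooth real even form
\[
\cT-\cT_{\rm abs}-\cT_{\rm rel}+\lim_{t\to\infty}\beta(t)
\]
is a uniform limit of exact forms. Its integral over every smooth cycle is
therefore zero, so it is exact by de Rham's theorem. By Theorems \ref{t.large}
and \ref{t.seq}, the last term represents $-T_f(A^{\cH},h^{\cH}_{L^2})$. This is
\eqref{e.main}.
\end{proof}

\end{document}
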